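\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Vcal}{\mathscr{V}}
\newcommand{\Xcal}{\mathscr{X}}
\newcommand{\Ycal}{\mathscr{Y}}
\newcommand{\Zcal}{\mathscr{Z}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{Arithmetic volumes of Shimura curves and products of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pasten's theorems bounding the product of the $p$-adic valuations of an $abc$ triple, or of the discriminant of a semi-stable elliptic curve over $\Q$, by a power of the radical. The exponents improve from $8/3$ to $2$ and from $11/2$ to $3$ respectively. Like the original, the proof compares a modular parametrization with a Shimura curve parametrization. Its central step is a lower bound for the Petersson norm of a quaternionic modular form. We obtain this from the known arithmetic volume of the Shimura curve and Jensen's inequality, without Heegner points or analytic number theory. We also give short arguments for the required comparison of degrees and for the boundedness of the Manin constant.
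\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the bound for products of valuations that Pasten obtained in \cite{Pasten} by means of Shimura curves. We keep his strategy and replace each of its three long technical steps by a direct argument of one or two pages. The resulting exponents are smaller, and the constants are effective. The other two themes of \cite{Pasten}, explicit height bounds and totally real fields, are not treated here.

\subsection{The problem}
Write $\rad(n)$ for the largest squarefree divisor of a positive integer $n$, and $d(n)=\prod_{p|n}(v_p(n)+1)$ for the number of its divisors. For coprime positive integers with $a+b=c$, the $abc$ conjecture predicts that $c$ is bounded by a fixed power of $\rad(abc)$. Linear forms in logarithms give such a bound for each exponent $v_p(abc)$ separately. Pasten's theorem gives one for the product of all the exponents:
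$$
d(abc)\ll_\epsilon \rad(abc)^{8/3+\epsilon}.
$$
He also proved analogous estimates for the minimal discriminant $\Delta_E$ and the Tamagawa product $\Tam(E)$ of an elliptic curve $E/\Q$ in terms of its conductor $N$.

\subsection{Results on products of valuations}
We prove the following.

\begin{theorem}[$abc$ triples; cf.\ Paragraph \ref{ParABC}]\label{ThmABC}
Let $\epsilon>0$. All coprime positive integers $a,b,c$ with $a+b=c$ satisfy
$$
\prod_{p|abc}v_p(abc)\le d(abc)\ll_\epsilon \rad(abc)^{2+\epsilon}.
$$
\end{theorem}

\begin{theorem}[Semi-stable curves; cf.\ Paragraph \ref{ParEC}]\label{ThmSS}
Let $\epsilon>0$. Every semi-stable elliptic curve $E/\Q$ of conductor $N$ satisfies
$$
\Tam(E)\le \prod_{p|N}v_p(\Delta_E)\ll_\epsilon N^{3+\epsilon}.
$$
Unless $N$ has exactly three prime factors, the exponent $3$ can be replaced by $5/2$.
\end{theorem}

\begin{theorem}[Restricted additive reduction; cf.\ Paragraph \ref{ParEC}]\label{ThmS}
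Let $S$ be a finite set of primes and let $\epsilon>0$. If $E/\Q$ has conductor $N$, is semi-stable outside $S$, and has at least two primes of multiplicative reduction, then
$$
\Tam(E)\ll_S\prod_{p\| N}v_p(\Delta_E)\ll_{S,\epsilon} N^{4+\epsilon}.
$$
\end{theorem}

In \cite[\S16]{Pasten} the exponent in the last two theorems is $11/2$, lowered to $8/3$ for semi-stable curves with sufficiently many bad primes.

\subsection{The three estimates}
Let $D$ be a product of an even number $\omega(D)$ of primes of multiplicative reduction of $E$, and put $M=N/D$. The Shimura curve $X_0^D(M)$ parametrizes a curve isogenous to $E$. Let $\delta_D$ be the degree of the optimal parametrization and let $\eta_D$ be the pull-back of a N\'eron differential. Then $\delta_1/\delta_D$ has the same order of magnitude as $\|\eta_1\|_2^2/\|\eta_D\|_2^2$, because the height of $E$ cancels. Pasten's idea is to bound this ratio and to relate it to $\prod_{p|D}v_p(\Delta_E)$ through the work of Ribet and Takahashi \cite{RT}. This requires three estimates.

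\smallskip
(1)\quad\emph{The lower bound $\|\eta_D\|_2^2\gg N^{-1-\epsilon}$ for $D>1$} (Theorem \ref{ThmLower}). This is the main simplification. In \cite[\S\S8, 9, 11--14]{Pasten} the bound $N^{-5/3-\epsilon}M^{-1}$ is obtained by evaluating $\eta_D$ at a Heegner point of small height where it does not vanish. Finding that point takes a sieve for quadratic fields, Siegel's class number bound and zero-density estimates. Passing from a value to the $L^2$-norm takes a bound for the injectivity radius. We use the divisor of $\eta_D$ instead. Its height is bounded below because Faltings heights are. So the mean of $\log\|\eta_D\|$ is bounded below in terms of the arithmetic self-intersection of the Hodge bundle, which Kudla, Rapoport and Yang computed \cite{KRY}. Jensen's inequality then gives the result.

(2)\quad\emph{The upper bound $\|\eta_1\|_2^2\ll N^{1+\epsilon}$} (Theorem \ref{ThmUpper}). The issue is the Manin constant at primes of additive reduction. We apply Hecke duality on $J_0(N)$ itself, and use an auxiliary level only to check integrality. This removes the analysis of old forms and the appeal to Ihara's lemma in \cite[\S10]{Pasten}.

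(3)\quad\emph{The inequality $\prod_{p|D}v_p(\Delta_E)\le (Kg)^{\omega(D)}\delta_1/\delta_D$} (Theorem \ref{ThmRT}). Here $K$ is absolute and $g$ is a common divisor of the exponents $v_p(\Delta_E)$ at the multiplicative primes. We use definite and indefinite quaternion algebras together, so that primes move one at a time. The Eisenstein factors are bounded by a theorem of Katz. Faltings's theorem on rational points and the Darmon--Granville theorem, both used in \cite[\S6]{Pasten}, are not needed.

\smallskip
The proof is short but not elementary. It shares with \cite{Pasten} the use of modularity, the bad reduction of Shimura curves, Mazur's theorems and, for $abc$ triples, variants of Fermat's last theorem. The volume formula of \cite{KRY} is also a deep result. It takes the place of the height formula for CM points quoted in \cite{Pasten}, and it concerns only the curve $X_0^D(1)$. No result of \cite{Pasten} is used.

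\subsection{Related work}
We know of no other proof of Pasten's bounds, leaving aside proposed proofs of the $abc$ conjecture itself. The bounds are an input to his work on the largest prime factor of $n^2+1$ \cite{PastenInv}, and to his recent subexponential bound for $\log c$ \cite{PastenNew}, which builds on ideas of R.~Zhang.

Besides the general plan, we take from \cite{Pasten} the auxiliary $\Gamma_1(\ell)$-level, the use of Fermat-type equations and of \cite{PR} to control the error factor in (3), and the treatment of triples with few prime factors. The computation with character groups in Lemma \ref{LemOnePrime} and the idea of exchanging primes come from \cite{RT,Takahashi}; see also \cite[\S6]{PW}. (We do not use the surjectivity on component groups asserted in \cite{Takahashi}, whose proof has a gap; see \cite{PR}.) Lemma \ref{LemComponents} is a simple case of Conrad's comparison of integral structures \cite{Conrad}. The Hecke argument in Section \ref{SecUpper} adapts Ribet's proof that the modular degree divides the congruence number, whose relevance to the Manin constant is familiar from \cite{AU,CesManin,Pasten}. A proof of Manin's conjecture has been announced in \cite{CLN}; we do not rely on it.

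\section{Notation and standard facts}

We write $\omega(n)$ for the number of prime divisors of $n$, and recall that $C^{\omega(n)}\ll_{C,\epsilon}n^\epsilon$ for every $C\geq 1$. Implicit constants depend only on the indicated subscripts. For positive rational numbers, $x\sim y$ means that the numerator and the denominator of $x/y$ are bounded by an absolute constant.

Fix a finite set of primes $S$; we may assume $2\in S$. Throughout, $E/\Q$ is an elliptic curve of conductor $N$ which is semi-stable outside $S$. Recall that $v_p(N)\le 8$ for all $p$. Let $N^*$ be the product of the primes of multiplicative reduction. We assume $N^*>1$, put $c_p=c_p(E)=v_p(\Delta_E)$ for $p|N^*$, and define
$$
g=\gcd\{\,c_p,\ 2(p-1)\ :\ p|N^*\,\}.
$$
The numbers $2(p-1)$ matter only for Theorem \ref{ThmS}.

Call a divisor $Q$ of $N^*$ \emph{indefinite} if $\omega(Q)$ is even, and \emph{definite} otherwise. The letter $D$ always denotes an indefinite divisor, and $M=N/D$. Let $J_D$ be the Jacobian of $X_0^D(M)$, so that $J_1=J_0(N)$. Modularity \cite{Wiles,TW,BCDT} and the Jacquet--Langlands correspondence give a quotient $\pi_D:J_D\to A_D$ with connected kernel, where $A_D$ is $\Q$-isogenous to $E$. The dual map $\pi_D^\vee:A_D\to J_D$ is a closed immersion, and $\pi_D\pi_D^\vee$ is multiplication by an integer $\delta_D\geq 1$.

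Let $\alpha_D$ be a N\'eron differential of $A_D$. We regard $\eta_D=\pi_D^*\alpha_D$ as a differential on $X_0^D(M)$ by means of an Abel--Jacobi map; the result does not depend on the base point. For a holomorphic differential $\eta$ on a compact Riemann surface put $\|\eta\|_2^2=\frac i2\int\eta\wedge\overline\eta$. The map $X_0^D(M)(\C)\to A_D(\C)$ has degree $\delta_D$, so $\|\eta_D\|_2^2=\delta_D\|\alpha_D\|_2^2$.

Two $\Q$-isogenous elliptic curves are joined by an isogeny of degree $t\le163$ \cite{MazurIsog,Kenku}. Such an isogeny changes $c_p$ by a ratio of two divisors of $t$, and it pulls back a N\'eron differential to a N\'eron differential times a divisor of $t$. Hence
\begin{equation}\label{EqIsog}
c_p(A_D)\sim c_p\qquad\text{and}\qquad \frac{\delta_1}{\delta_D}\ll\frac{\|\eta_1\|_2^2}{\|\eta_D\|_2^2}.
\end{equation}

\section{An inequality of Ribet--Takahashi type}

\subsection{The result}

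\begin{theorem}\label{ThmRT}
There is an absolute constant $K$ such that every indefinite $D$ satisfies
$$
\delta_D\prod_{p|D}c_p\le (Kg)^{\omega(D)}\,\delta_1 .
$$
\end{theorem}

\subsection{Brandt modules and character groups}
Let $Q$ be definite. Take an Eichler order of level $N/Q$ in the definite quaternion algebra of discriminant $Q$. Let $\Div_Q$ be the free abelian group on its right ideal classes $[I]$, and let $\Div^0_Q$ be the subgroup of degree zero. There is a pairing for which distinct classes are orthogonal and $\langle [I],[I]\rangle$ is half the number of units of the left order of $I$. This last number $\langle [I],[I]\rangle$ divides $12$.

For a prime $\ell\nmid N$, the Hecke operator $T_\ell$ is self-adjoint and multiplies degrees by $\ell+1$. By Jacquet--Langlands and multiplicity one, the elements of $\Div_Q$ on which every $T_\ell$ acts as $a_\ell(E)$ form an infinite cyclic subgroup of $\Div_Q^0$. Choose a generator $x_Q$ and put $\delta_Q=\langle x_Q,x_Q\rangle$. We can now define, for \emph{every} divisor $Q$ of $N^*$,
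$$
F(Q)=\delta_Q\prod_{p|Q}c_p .
$$

Let $D$ be indefinite and let $p|N^*$. Then $J_D$ and $A_D$ are semi-stable at $p$. Let $\Lambda_p(J_D)$ and $\Lambda_p(A_D)$ be the character groups of the toric parts of their reductions, with the monodromy pairings. We use two standard facts.

\begin{itemize}
\item[(G1)] (\cite{SGA}, \cite{CS}.) We have $\Lambda_p(A_D)=\Z x$ with $\langle x,x\rangle=c_p(A_D)$. The maps $\pi_D$ and $\pi_D^\vee$ induce mutually adjoint, Hecke equivariant maps $\pi^*:\Lambda_p(A_D)\to\Lambda_p(J_D)$ and $\pi_*:\Lambda_p(J_D)\to\Lambda_p(A_D)$ with $\pi_*\pi^*=\delta_D$. Since $\pi_D^\vee$ is a closed immersion, $\pi_*$ is surjective.
\item[(G2)] (\cite[\S\S3--4]{Ribet}, \cite[\S4]{Buzzard}, \cite{Kohel}.) If $p\nmid D$, then $\Lambda_p(J_D)=\Div^0_{Dp}$. If $p|D$, then $\Lambda_p(J_D)$ is a subgroup of $\Div^0_{D/p}$ with torsion-free quotient. These identifications respect the pairings and the operators $T_\ell$ for $\ell\nmid N$.
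\end{itemize}
In both cases of (G2) the ideal classes are the edges of the dual graph of the fibre at $p$, and $\Lambda_p(J_D)$ is the group of cycles of this graph.

\subsection{Moving one prime}

\begin{lemma}\label{LemOnePrime}
Let $D$ be indefinite and let $p|N^*$.
\begin{itemize}
\item[(a)] If $p\nmid D$, then $F(D)\sim F(Dp)$.
\item[(b)] If $p|D$, then $F(D)\sim j^2F(D/p)$ for a positive integer $j=j_p(D)$ which divides both $c_p(A_D)$ and $2(p-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Q=Dp$ in case (a) and $Q=D/p$ in case (b). Since $\pi^*x$ is a non-zero Hecke eigenvector, we may choose the sign of $x$ so that $\pi^*x=jx_Q$ with $j\geq1$. By (G2) we have $x_Q\in\Lambda_p(J_D)$. Let $i$ be the positive generator of the ideal $\langle x_Q,\Lambda_p(J_D)\rangle$. Apply the identity $\langle\pi^*x,y\rangle=\langle x,\pi_*y\rangle$ first to all $y\in\Lambda_p(J_D)$ and then to $y=\pi^*x$. By (G1) this gives
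\begin{equation}\label{Eqij}
ij=c_p(A_D),\qquad j^2\delta_Q=\delta_D\,c_p(A_D).
\end{equation}

(a) For a prime $\ell\nmid N$ and a class $[I]$, the divisor $(\ell+1-T_\ell)[I]$ has degree zero, so it lies in $\Lambda_p(J_D)$. Therefore $i$ divides
$$
\langle x_Q,(\ell+1-T_\ell)[I]\rangle=\#E(\F_\ell)\cdot\langle x_Q,[I]\rangle .
$$
The coefficients of $x_Q$ have no common factor, so $i$ divides $12\cdot\#E(\F_\ell)$ for all $\ell\nmid N$. By \cite[Theorem 2]{Katz}, an integer dividing almost all the numbers $\#E(\F_\ell)$ divides $\#E'(\Q)_{\rm tors}$ for some curve $E'$ which is $\Q$-isogenous to $E$. That order is at most $16$ \cite{MazurIsog}. So $i\le192$, and \eqref{Eqij} and \eqref{EqIsog} give $\delta_D=c_p(A_D)\delta_Q/i^2\sim c_p\delta_Q$, as required.

(b) By \eqref{Eqij} and \eqref{EqIsog} we have $j|c_p(A_D)$ and $c_p\delta_D\sim j^2\delta_Q$. It remains to see that $j|2(p-1)$. The integer $j$ is the index of $\pi^*\Lambda_p(A_D)$ in its saturation. For an optimal elliptic quotient of a Jacobian with split toric reduction over a local field, this index divides the number of roots of unity in the field \cite[\S3]{PR}. By the \v Cerednik--Drinfeld theorem \cite{BC}, the Jacobian has split toric reduction over $\Q_p$ once the curve is twisted by the Atkin--Lehner involution $w_p$ along the unramified quadratic extension. As $w_p$ acts on $A_D$ by a sign, we can twist $\pi_D$ too, and this does not change $j$. Finally, the number of roots of unity in $\Q_p$ divides $2(p-1)$.
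\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem \ref{ThmRT}]
Let $D=dpq$ with $p,q$ prime, and put $\tau=F(D)/F(d)$. By induction on $\omega(D)$, it suffices to show that $\tau\ll g^2$.

Let $r$ be any prime dividing $N^*$. We claim that $\tau\sim j_r(D')^2$ for some indefinite $D'$ divisible by $r$. Each step below is an application of Lemma \ref{LemOnePrime}.

If $r|d$, take $D'=D$. Then $F(D)\sim j_r(D)^2F(D/r)$, while
$$
F(D/r)\sim F(dp/r)\sim F(dp)\sim F(d).
$$
If $r\nmid d$, we may assume by symmetry that $r\ne p$, and we take $D'=dpr$. Either $r=q$ and $D'=D$, or else $F(D)\sim F(Dr)\sim F(D')$. In both cases
$$
F(D)\sim F(D')\sim j_r(D')^2F(dp)\sim j_r(D')^2F(d).
$$
This proves the claim.

Now $j_r(D')$ divides both $2(r-1)$ and $c_r(A_{D'})\sim c_r$. So there is an absolute integer $K_0\ge1$ such that $K_0c_r^2/\tau$ and $K_0(2(r-1))^2/\tau$ are integers for every $r|N^*$. The greatest common divisor of all these squares is $g^2$. Hence $K_0g^2/\tau$ is a positive integer, and $\tau\le K_0g^2$.
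\end{proof}

\section{Denominators of differentials}\label{SecModels}

\subsection{Integral models}
Fix an indefinite $D$ and a prime $p$. Write $M=p^km$ with $p\nmid m$, and let $W$ be the ring of Witt vectors of $\overline{\F}_p$. By Dirichlet's theorem we can choose a prime $\ell\ge5$ with $\ell\nmid pN$ and $p^4\nmid\ell^2-1$.

Let $\Ycal$ and $\Zcal$ be the moduli schemes over $W$ for the Shimura curves of discriminant $D$ and levels $\Gamma_0(m)\cap\Gamma_1(\ell)$ and $\Gamma_0(M)\cap\Gamma_1(\ell)$ respectively, compactified if $D=1$. Let $\rho:\Zcal\to\Ycal$ be the forgetful map. We write $\omega_\Ycal$ and $\omega_\Zcal$ for the relative dualizing sheaves, and put $\Lcal=\omega_\Ycal(\mathrm{cusps})$.

The following description is standard. For $D=1$ see \cite[Chapters 5, 12, 13]{KM}, and \cite{Edixhoven} for regularity at the cusps. For $D>1$ see \cite{BC,Buzzard}; when $p\nmid D$, Serre--Tate theory gives the same local structure as for $D=1$.

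\begin{itemize}
\item[(M1)] The schemes $\Ycal$ and $\Zcal$ are regular, proper and flat over $W$, with geometrically connected generic fibres. The map $\rho$ is finite and flat, and it is \'etale on the generic fibre outside the cusps. Its degree is $p^{k-1}(p+1)$ if $k\geq1$. If $p|D$, then $\Zcal=\Ycal$ is semi-stable.
\item[(M2)] If $p\nmid D$, then $\Ycal$ is smooth and its special fibre has $s=\frac12(p-1)\deg\Lcal>0$ supersingular points. Each has a single preimage in $\Zcal$. The special fibre of $\Zcal$ has irreducible components $C_0,\dots,C_k$, any two of which meet exactly at these $s$ points. If $k=1$, this fibre is reduced and the crossings are transversal.
\item[(M3)] If $p\nmid D$, the component $C_0$ has multiplicity one and maps isomorphically onto the special fibre of $\Ycal$. So $\rho$ is \'etale at its generic point. If $D=1$, the cusp $\infty$ is a section meeting $C_0$, and the completion of $\Zcal$ along it is given by $W[[q]]$.
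\end{itemize}

\subsection{Passing between components}
By (M1), a holomorphic differential on the generic fibre of $\Zcal$ is a section of $\rho^*\Lcal$ on that fibre.

\begin{lemma}\label{LemComponents}
Suppose that $p\nmid D$. Let $\eta$ be a holomorphic differential on the generic fibre of $\Zcal$ which is regular at the generic point of $C_0$. Then $p^{3p^k}\eta\in H^0(\Zcal,\rho^*\Lcal)$.
\end{lemma}

\begin{proof}
We may assume $\eta\ne0$. Let $\mu_j$ be the multiplicity of $C_j$ in the special fibre. The divisor of $\eta$, as a rational section of $\rho^*\Lcal$, has the form $H+\sum_j u_j\mu_jC_j$. Here $H$ is effective and horizontal, $u_j\in\Q$, and $u_0\ge0$. Choose $i$ with $u_i$ minimal. We must show that $u_i\geq-3p^k$, so we may assume $i\ne0$. Subtract $u_i$ times the special fibre and intersect with $C_i$. This gives
$$
\deg\rho\cdot\deg\Lcal\ \ge\ \deg(\rho^*\Lcal|_{C_i})=H\cdot C_i+\sum_{j\ne i}(u_j-u_i)\mu_j\,C_j\cdot C_i\ \ge\ (u_0-u_i)s .
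$$
Thus $-u_i\le 2\deg\rho/(p-1)\le3p^k$.
\end{proof}

\subsection{The pull-back of the N\'eron differential}
Put $\kappa=\prod_{p\in S}p^{3p^8}$.

\begin{proposition}\label{PropIntegral}
If $D>1$, then for every prime $p$ we have $\kappa M\eta_D\in H^0(\Zcal,\rho^*\Lcal)$.
\end{proposition}

\begin{proof}
By Hensel's lemma, the smooth locus $\Zcal^{\rm sm}$ has a $W$-point. Using it as a base point, we get a map from the generic fibre of $\Zcal$ to $A_D$ which pulls back $\alpha_D$ to $\eta_D$. This map extends to a map from $\Zcal^{\rm sm}$ to the N\'eron model, whose formation commutes with base change to $W$. So $\eta_D$ is a regular differential on $\Zcal^{\rm sm}$.

If $k\ge2$, then $p\in S$ and Lemma \ref{LemComponents} applies. If $k\le1$, the complement of $\Zcal^{\rm sm}$ is finite, so $\eta_D\in H^0(\Zcal,\omega_\Zcal)$. This settles the case $k=0$, where $\omega_\Zcal=\Lcal$.

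Let $k=1$. Since $\rho$ is \'etale on the generic fibre and at the generic point of $C_0$, we have $\omega_\Zcal=(\rho^*\Lcal)(tC_1)$ for some integer $t$. Take degrees on $C_0$. By adjunction we get $\deg\Lcal+s=\deg\Lcal+ts$. Hence $t=1$, and $p\eta_D$ is a section of $\rho^*\Lcal$.
\end{proof}

\section{The Manin constant and the upper bound}\label{SecUpper}

\subsection{The result}
We identify a weight $2$ cusp form $h=\sum a_n(h)q^n$ for $\Gamma_0(N)$ with the differential $h\,dq/q$ on $X_0(N)$ or on $J_0(N)$. Let $f$ be the normalized newform of $E$. The Manin constant $c_f\in\Q^\times$ is defined by $\eta_1=c_ff$.

\begin{theorem}\label{ThmUpper}
We have $|c_f|\ll_S1$, and $\|\eta_1\|_2^2\ll_{S,\epsilon}N^{1+\epsilon}$ for every $\epsilon>0$.
\end{theorem}

Let $S_2(\Z)$ be the lattice of cusp forms with integral Fourier coefficients. Define a linear form $\psi:S_2(\Z)\to\Q$ by $(\pi_1^\vee)^*h=\psi(h)\alpha_1$. It is non-zero, so its image is $\beta^{-1}\Z$ for a rational number $\beta>0$.

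\subsection{Two lemmas}

\begin{lemma}\label{LemHecke}
The number $\beta/c_f$ is an integer.
\end{lemma}

\begin{proof}
Let $\T\subseteq\End(J_0(N))$ be the ring generated by all the Hecke operators $T_n$. The pairing $(t,h)\mapsto a_1(th)$ between $\T$ and $S_2(\Z)$ is perfect. So there is $t\in\T$ with $a_1(th)=\beta\psi(h)$ for all $h$.

The endomorphism $e=\pi_1^\vee\pi_1$ acts on differentials by $h\mapsto c_f\psi(h)f$. It commutes with $\T$, because $A_1$ occurs only once in $J_0(N)$ up to $\Q$-isogeny. Hence $\psi(T_nh)=a_n(f)\psi(h)$, and
$$
a_n(th)=a_1(tT_nh)=\beta\psi(h)a_n(f)\qquad(n\ge1).
$$
Thus $th=\beta\psi(h)f$ for all $h$, which means that $t=(\beta/c_f)e$.

On integral homology, $\pi_1$ is surjective because its kernel is connected, and the image of $\pi_1^\vee$ is a direct summand because $\pi_1^\vee$ is injective. So $e$ maps $H_1(J_0(N)(\C),\Z)$ onto a non-zero direct summand. Since $t$ preserves this lattice, $\beta/c_f$ is an integer.
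\end{proof}

\begin{lemma}\label{LemBeta}
For every prime $p$ we have $v_p(\beta)\le3p^8+3$.
\end{lemma}

\begin{proof}
Use the models of Section \ref{SecModels} with $D=1$, and let $Z$ be the generic fibre of $\Zcal$. Take $h\in S_2(\Z)$. By (M3), its pull-back to $Z$ is regular at the generic point of $C_0$. By Lemma \ref{LemComponents}, the pull-back $\eta$ of $p^{3p^8}h$ is a section of $\rho^*\Lcal$. At the generic point of each $C_i$ we have $\rho^*\Lcal=\rho^*\omega_\Ycal\subseteq\omega_\Zcal$, and $\eta$ is holomorphic on $Z$. Therefore $\eta\in H^0(\Zcal,\omega_\Zcal)$.

The curve $\Zcal$ is regular and has a section. By Raynaud's theorem \cite[9.5/4]{BLR} and duality, $H^0(\Zcal,\omega_\Zcal)$ is the module of invariant differentials of the N\'eron model of $\mathrm{Jac}(Z)$. Consider the map $A_1\to J_0(N)\to\mathrm{Jac}(Z)$ given by $\pi_1^\vee$ and pull-back of divisors. It extends to N\'eron models, so it pulls back $\eta$ to an element of $W\alpha_1$. As $Z\to X_0(N)$ has degree $(\ell^2-1)/2$, this element is
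$$
\tfrac12(\ell^2-1)\,p^{3p^8}\psi(h)\,\alpha_1 .
$$
By the choice of $\ell$ we get $v_p(\psi(h))\ge-3p^8-3$ for all $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUpper}]
Mazur proved that $v_p(c_f)=0$ if $p$ is odd and $p^2\nmid N$ \cite[Corollary 4.1]{MazurIsog}. This covers all $p\notin S$. For $p\in S$, the two lemmas give $v_p(c_f)\le3p^8+3$. Hence $|c_f|\ll_S1$. The second assertion follows from the Rankin--Selberg estimate $\|f\|_2^2\ll_\epsilon N^{1+\epsilon}$ \cite{MaiMurty}.
\end{proof}

\section{The arithmetic volume and the lower bound}

\subsection{The result}

\begin{theorem}\label{ThmLower}
If $D>1$, then $\|\eta_D\|_2^2\gg_{S,\epsilon}N^{-1-\epsilon}$ for every $\epsilon>0$.
\end{theorem}

\subsection{The Hodge bundle}
Let $\Xcal$ be the moduli stack over $\Z$ of abelian surfaces with a special action of a maximal order in the quaternion algebra of discriminant $D>1$. It is a regular, proper, semi-stable model of the Shimura curve of level one. We give $\omega_{\Xcal/\Z}$ the metric $\|dz\|=2y$, where $z=x+iy$ is the coordinate on the upper half plane. Let $\lambda$ be the line bundle of invariant $2$-forms on the universal abelian surface. Let $\widehat\lambda$ be this bundle with the metric $\|\xi\|^2=(2\pi)^{-2}\left|\int\xi\wedge\overline\xi\right|$. We quote three facts.

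\begin{itemize}
\item[(H1)] The Kodaira--Spencer map identifies $\lambda^{\otimes2}$ isometrically with the subsheaf $D\cdot\omega_{\Xcal/\Z}^{\otimes2}$ of $\omega_{\Xcal/\Z}^{\otimes2}$. See \cite[Theorem 1.1]{YuanKS}, and compare \cite[Theorems 3.7 and 4.10]{YZ}.
\item[(H2)] The arithmetic self-intersection of $\widehat\lambda$ and its degree on the generic fibre satisfy
$$
\frac{\widehat\lambda\cdot\widehat\lambda}{2\deg\lambda}=-\frac{\zeta'(-1)}{\zeta(-1)}-\frac12+\frac14\sum_{p|D}\frac{p+1}{p-1}\log p .
$$
This is \cite[Theorem 1.0.5]{KRY}, normalized as in \cite[\S1.2]{YuanH} and \cite[Theorem 2.2]{YuanKS}. These two papers give a second proof.
\item[(H3)] The bundle $\lambda$ has non-negative degree on every curve in a closed fibre \cite[V.2]{FC}. The height of an algebraic point with respect to $\widehat\lambda$ is the stable Faltings height of the corresponding principally polarized abelian surface. Such heights are bounded below by an absolute constant \cite[V.4]{FC}.
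\end{itemize}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{ThmLower}]
Let $\Xcal_M\to\Xcal$ be the finite flat cover classifying $\Gamma_0(M)$-structures. For each $p$, the schemes $\Ycal$ and $\Zcal$ of Section \ref{SecModels} are \'etale covers of $\Xcal\otimes W$ and $\Xcal_M\otimes W$. So Proposition \ref{PropIntegral} says that $\kappa M\eta_D$ is a global section of the pull-back of $\omega_{\Xcal/\Z}$ to $\Xcal_M$. By (H1),
$$
\sigma=D\cdot(\kappa M\eta_D)^{\otimes2}
$$
is a non-zero global section of $\lambda^{\otimes2}$ on $\Xcal_M$.

To compute on a scheme, let $\Vcal$ be the normalization of the coarse space of $\Xcal_M$ in the curve of level $\Gamma_0(M)\cap\Gamma_1(\ell)$, for any prime $\ell\geq5$ not dividing $N$. This is a normal projective arithmetic surface. On it, $\widehat\lambda$ is a hermitian $\Q$-line bundle with a smooth metric, and $\dv(\sigma)$ is an effective $\Q$-divisor. By the projection formula, the ratio in (H2) is the same on $\Vcal$ as on $\Xcal$.

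Let $\nu$ be the hyperbolic measure on $\Vcal(\C)$, scaled to have total mass one. By (H1), the curvature of $\widehat\lambda$ is $(\deg\lambda)\nu$. Computing the intersection number with the section $\sigma$ (see \cite[\S3.2]{BGS}) gives
$$
2\,\widehat\lambda\cdot\widehat\lambda=h_{\widehat\lambda}(\dv(\sigma))-\deg\lambda\int\log\|\sigma\|\,d\nu .
$$
By (H3), the vertical part of $\dv(\sigma)$ has non-negative height. The horizontal part has degree $2\deg\lambda$, so by (H3) again its height is at least $-O(\deg\lambda)$. Divide by $\deg\lambda$ and use (H2) and $\log p\le p-1$. We obtain
$$
\int\log\|\sigma\|\,d\nu\ \ge\ -\sum_{p|D}\frac{p+1}{p-1}\log p-O(1)\ \ge\ -\log D-2\omega(D)-O(1).
$$
Jensen's inequality now gives
\begin{equation}\label{EqJensen}
\int\|\sigma\|\,d\nu\gg e^{-2\omega(D)}D^{-1}.
\end{equation}

Write $\eta_D=\phi(z)dz$ on the upper half plane. Then $\|\sigma\|=4\kappa^2DM^2y^2|\phi(z)|^2$ is a function on $X_0^D(M)(\C)$. So the left side of \eqref{EqJensen} equals $4\kappa^2DM^2\|\eta_D\|_2^2/V$, where
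$$
V=\frac\pi3\,N\prod_{p|D}\Bigl(1-\frac1p\Bigr)\prod_{p|M}\Bigl(1+\frac1p\Bigr)\ge2^{-\omega(D)}N
$$
is the hyperbolic area of $X_0^D(M)(\C)$. Since $DM=N$, we conclude that
$$
\|\eta_D\|_2^2\gg\kappa^{-2}(2e^2)^{-\omega(D)}N^{-1}\gg_{S,\epsilon}N^{-1-\epsilon}.
$$
\end{proof}

\section{Products of valuations}

\subsection{The general bound}
For $n\ge2$ put $\theta_n=2$ if $n$ is even, and $\theta_n=2n/(n-1)$ if $n$ is odd.

\begin{theorem}\label{ThmGeneral}
Let $\epsilon>0$. Every indefinite $D$ satisfies
$$
\prod_{p|D}c_p\ll_{S,\epsilon}g^{\omega(D)}N^{2+\epsilon}.
$$
If $n=\omega(N^*)\ge2$, then
$$
\prod_{p|N^*}c_p\ll_{S,\epsilon}g^{n}N^{\theta_n+\epsilon}.
$$
\end{theorem}

\begin{proof}
We may assume $D>1$. Theorem \ref{ThmRT}, the estimate \eqref{EqIsog}, and Theorems \ref{ThmUpper} and \ref{ThmLower} give
$$
\prod_{p|D}\frac{c_p}{g}\le K^{\omega(D)}\frac{\delta_1}{\delta_D}\ll K^{\omega(D)}\frac{\|\eta_1\|_2^2}{\|\eta_D\|_2^2}\ll_{S,\epsilon}N^{2+\epsilon}.
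$$
If $n$ is even, the second assertion is the case $D=N^*$. If $n$ is odd, take $D=N^*/r$, where $c_r$ is the smallest of the $c_p$. Then
$$
\prod_{p|N^*}\frac{c_p}g\le\Bigl(\prod_{p|D}\frac{c_p}g\Bigr)^{n/(n-1)}.
$$
Since $n/(n-1)\le3/2$, the result follows with a constant independent of $n$.
\end{proof}

\subsection{Elliptic curves}\label{ParEC}
The Tamagawa number at $p$ is at most $c_p$ for multiplicative reduction, and at most $4$ for additive reduction. So only the products of valuations need to be bounded.

\begin{proof}[Proof of Theorem \ref{ThmSS}]
Take $S=\{2\}$. If the absolute value of the minimal discriminant of a semi-stable modular elliptic curve over $\Q$ is a $t$-th power, then $t\le5$ \cite[Th\'eor\`eme 1]{MO}. This settles the case of prime $N$, and it gives $g\le5$ in general. Now apply Theorem \ref{ThmGeneral}. We have $\theta_3=3$, and $\theta_n\le5/2$ for $n\ne3$.
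\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmS}]
We have $g^n\le\prod_{p|N^*}2(p-1)\le2^nN$ and $\theta_n\le3$. Apply Theorem \ref{ThmGeneral}.
\end{proof}

\subsection{The case of $abc$ triples}\label{ParABC}
Let $a,b,c$ be coprime positive integers with $a+b=c$, and put $R=\rad(abc)$. We discard the triple $(1,1,2)$, so that $abc$ has an odd prime factor.

\begin{lemma}\label{LemFermat}
The greatest common divisor of the numbers $v_p(abc)$, for odd $p|abc$, is at most $2$.
\end{lemma}

\begin{proof}
Otherwise it has a divisor $t$ which is $4$ or an odd prime. The relation $a+b=c$ then takes the form $x^t\pm y^t=2^uz^t$, where $x,y,z$ are positive, odd and pairwise coprime, and $xyz>1$. In particular $x\neq y$.

For an odd prime $t$ there are no such solutions. This is due to Wiles \cite{Wiles,TW} if $u\equiv0\pmod t$, to Darmon and Merel \cite{DM} if $u\equiv1\pmod t$, and to Ribet \cite{RibetEq} otherwise; the case $t=3$ is classical. For $t=4$, the number $x^4\pm y^4$ would be a square or twice a square. By classical descent \cite[Chapter 4]{Mordell}, this forces $x=y$.
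\end{proof}

\begin{lemma}\label{LemFew}
If $\omega(abc)\le m$, then $d(abc)\ll_mR^2$.
\end{lemma}

\begin{proof}
We use Yu's theorem \cite{Yu} in the following form. Let $u=\pm\prod q^{e_q}\ne1$ be a product over at most $m$ primes $q$, and let $H\ge3$ be an upper bound for the $|e_q|$. Then every prime $p$ satisfies $v_p(u-1)\ll_m p\,(\log H)\prod\log q$.

Take $H=3\max_pv_p(abc)$. For $p|abc$ we have $v_p(abc)=v_p(u-1)$, where $u$ is one of $c/b$, $c/a$, $-a/b$. So $v_p(abc)\ll_mp(\log R)^m\log H$. Applying this to the largest valuation shows that $\log H\ll_m\log R$. Multiplying over $p|abc$ then gives $d(abc)\ll_mR(\log R)^{m(m+1)}\ll_mR^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmABC}]
Fix an integer $m\geq1+2/\epsilon$. By Lemma \ref{LemFew} we may assume $\omega(abc)>m$.

Permute $(a,b,-c)$, and change all signs if necessary, to obtain $A+B+C=0$ with $B$ even and $A\equiv-1\pmod4$. Let $E$ be the Frey--Hellegouarch curve $y^2=x(x-A)(x+B)$; see \cite[\S4.1]{Serre}. It is semi-stable outside $S=\{2\}$. Its odd bad primes are the odd primes dividing $abc$, and for them $c_p=2v_p(abc)$. If $v=v_2(abc)\ge5$, it also has multiplicative reduction at $2$, with $c_2=2v-8\ge(v+1)/3$. In all cases,
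$$
d(abc)\le5\prod_{p|N^*}c_p,\qquad N\le2^7R,\qquad n=\omega(N^*)\ge m .
$$
We have $g\le4$ by Lemma \ref{LemFermat}, and $\theta_n\le2+\epsilon$ by the choice of $m$. Theorem \ref{ThmGeneral} gives
$$
d(abc)\ll_\epsilon4^nN^{2+2\epsilon}\ll_\epsilon R^{2+3\epsilon}.
$$
As $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
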